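\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ac}{^{\rm ac}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Composite places with prescribed invariants]{Density of Composite Places with Prescribed Value Group and Residue Field}
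\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F|K$ be an algebraic function field and $\wp$ a place of $K$. Becker, Kuhlmann and Kuhlmann approximate every extension of $\wp$ to $F$ by composite places $\wp'\circ\lambda$, where $F\lambda$ is some finite extension of $K$ and the value group of $\lambda$ has finite index in a given finitely generated group. We show that the value group can be prescribed exactly, and that it can be any group which occurs for a nontrivial place of $F|K$. At the same time, the residue field can be prescribed above one finite extension $K_1$ of $K$, and we determine the possible pairs. If $K\wp$ is infinite, we prove a sharp bound for $[K_1:K]$. The results carry over to real places and real holomorphy rings. Finally, we show that the purely inseparable extension which appears in the approximation of rational places cannot be avoided, even for curves over henselian defectless fields.
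\end{abstract}

\maketitle

\section{Introduction}
\subsection{The main results}
\mbox{ }\sn
Throughout, $F|K$ is an algebraic function field of transcendence degree $s\geq 1$. For a place $\xi$ of $F$ we write $F\xi$, $v_\xi F$, $\cO_\xi$ and $\cM_\xi$ for its residue field, value group, valuation ring and valuation ideal. Value groups are identified when they are order isomorphic. If $\wp$ is a place of $K$, then $S(F|K\,;\,\wp)$ is the set of its extensions to $F$, and $S(F|K)$ is the set of places of $F$ that are the identity on $K$.

Density theorems for these spaces go back to Kuhlmann and Prestel \cite{KP} in characteristic $0$ and to Kuhlmann \cite{K2} in general. Becker, Kuhlmann and Kuhlmann \cite[Theorem~1.1]{BKK} approximate a given $\xi\in S(F|K\,;\,\wp)$ by places $\wp'\circ\lambda$ with $\lambda\in S(F|K)$. In their theorem, $F\lambda$ is a finite extension of $K$ of unspecified degree, and $v_\lambda F$ is a subgroup of finite index in a given ordered group $\Z^r$, $1\leq r\leq s$. We will speak of the \textbf{exceptional case} if $\wp$ is trivial and $\xi$ is not. In that case the given group must in addition be a lexicographic product $\Gamma'\times\Z$.

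We remove these restrictions on the value group, prescribe the residue field, and bound the degree. Take a field $\kappa$ and an integer $n\geq 1$. Let $\Gamma$ be a nontrivial ordered abelian group of rational rank $r$, and $L|\kappa$ a field extension of transcendence degree $d$. We call $(\Gamma,L)$ \textbf{$n$-admissible over $\kappa$} if one of the following holds:
\sn
(A1) \ $r+d<n$, and $L|\kappa$ is countably generated;
\sn
(A2) \ $r+d=n$, $r\geq 2$, and $\Gamma$ and $L|\kappa$ are finitely generated;
\sn
(A3) \ $d=n-1$ and $\Gamma=\Z$; further, $L=\kappa$ if $n=1$, and if $n\geq2$, then $L$ is a rational function field $L_0(T)$ over a finitely generated extension $L_0$ of $\kappa$.

\begin{theorem}\label{main}
Let $\wp$ be any place of $K$, $\xi\in S(F|K\,;\,\wp)$, and $a_1,\ldots,a_m\in F^\times$. There is a finite extension $(K_1,\wp_1)$ of $(K,\wp)$ with the following property. For every pair $(\Gamma,L)$ that is $s$-admissible over $K_1$ there is $\lambda\in S(F|K)$ such that, for every extension $\wp'$ of $\wp_1$ to $L$ and $\xi':=\wp'\circ\lambda$,
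\sn
(a) \ $F\lambda=L$,
\sn
(b) \ $v_\lambda F=\Gamma$,
\sn
(c) \ $a_i\in\cO_\xi$ implies $\lambda(a_i)\in\cO_{\wp_1}$, and hence $a_i\in\cO_{\xi'}$,
\sn
(d) \ $a_i\in\cM_\xi$ implies $\lambda(a_i)\in\cM_{\wp_1}$, and hence $a_i\in\cM_{\xi'}$,
\sn
(e) \ $\xi(a_i)\in K\wp$ implies $\xi'(a_i)=\xi(a_i)$,
\sn
(f) \ $\lambda(a_i)\neq 0,\infty$ for all $i$.
\sn
In the exceptional case, one has to decide beforehand to omit either (f), or (d) and (e). If $s\geq 2$, then for each pair $(\Gamma,L)$ there are infinitely many nonequivalent such places $\lambda$.
\end{theorem}

As noted in \cite{BKK}, assertions (d) and (f) are incompatible in the exceptional case. The pair $(\Gamma,K_1)$ is $s$-admissible over $K_1$ precisely when
\begin{equation}\label{group}
\Gamma\neq 0,\ \mbox{ and $\Gamma$ has rational rank $<s$ or is isomorphic to $\Z^s$ as a group.}
\end{equation}
So the choice $L=K_1$ already contains \cite[Theorem~1.1]{BKK}, with index $1$ and without the lexicographic hypothesis. For $s\geq 2$ it also allows, for instance, every nontrivial subgroup of $\Q$. By Abhyankar's inequality, the value group of every nontrivial place in $S(F|K)$ satisfies (\ref{group}).

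Our second theorem controls $K_1$. After inverting some of the $a_i$ and adding further elements, one can always arrange that they lie in $\cO_\xi$ and generate $F$.

\begin{theorem}\label{degree}
In the setting of Theorem~\ref{main}, assume that $a_1,\ldots,a_m\in\cO_\xi$ and $F=K(a_1,\ldots,a_m)$. Let $\delta$ be the degree of the variety $\Spec K[a_1,\ldots,a_m]\subseteq\A^m_K$. Then $K_1$ can be chosen so that both of the following hold:
\sn
1) \ if $K\wp$ is infinite, then $[K_1:K]\leq\delta$;
\sn
2) \ if $\wp$ is nontrivial and $F|K$ is separable, then $K_1|K$ is separable.
\end{theorem}

The bound is attained for all $s$ and $\delta$, and it fails over each finite residue field (Examples~\ref{sharp} and~\ref{finite}).

The places in Theorem~\ref{main} will all dominate one regular local ring. By a \textbf{local ring of $F|K$} we mean a localization at a prime ideal of a finitely generated $K$-algebra with quotient field $F$. The next theorem shows that admissibility is exactly the right condition.

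\begin{theorem}\label{local}
Let $R$ be a regular local ring of $F|K$ of dimension $n\geq 1$ with residue field $\kappa$. Take an ordered abelian group $\Gamma$ and an extension $L|\kappa$. The residue map $R\to\kappa$ extends to a place $\lambda$ of $F$ with $F\lambda=L$ and $v_\lambda F=\Gamma$ if and only if $(\Gamma,L)$ is $n$-admissible over $\kappa$. If this holds and $n\geq 2$, then there are infinitely many nonequivalent such places.
\end{theorem}

For rational function fields and without a prescribed center, the possible value groups and residue fields are known from MacLane and Schilling \cite{MS}, Zariski and Samuel \cite[Chapter~VI, \S15]{ZS}, and Kuhlmann \cite[Theorems~1.1, 1.6, 1.7]{K3}. Our conditions are modelled on those in \cite{K3}. For regular local rings of dimension two, Cutkosky and Vinh \cite{CV} classify even the value semigroups together with the residue fields. Theorem~\ref{local} allows any dimension and needs no separability of $F|K$ or $\kappa|K$.

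The refinements obtained in \cite{BKK} under additional hypotheses extend to our setting.

\begin{proposition}\label{additions}
Consider Theorem~\ref{main}, with (f) omitted in the exceptional case.
\sn
1) \ If $F\xi=K\wp$, then one can achieve that $K_1\wp_1|K\wp$ is purely inseparable.
\sn
2) \ If $(K,\wp)$ is existentially closed in $(F,\xi)$ as a valued field, then one can take $K_1=K$.
\sn
3) \ If $K$ is real closed, $F$ is ordered and $\cO_\xi$ is convex, then one can take $K_1=K$, and achieve that $\xi'(a_i)>0$ whenever $a_i$ is a positive unit of $\cO_\xi$.
\end{proposition}

One would like to have $K_1\wp_1=K\wp$ in part 1). This is false, and the degree that is needed is unbounded even for $s=1$.

\begin{theorem}\label{counter}
Let $q>1$ be a power of a prime $p$, and $k=\F_p((u))$. There are a henselian defectless field $(K,\wp)$ with value group $\Q$ and residue field $k$, and a smooth, geometrically integral affine plane curve of degree $q$ over $K$, whose function field $F$ has the following properties:
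\sn
1) \ $\wp$ has an immediate extension $\xi$ to $F$; in particular, $F\xi=K\wp$;
\sn
2) \ up to equivalence, at most $q$ places $\xi'\in S(F|K\,;\,\wp)$ satisfy $u^{1/q}\notin F\xi'$, and all of them have rank one.
\sn
Hence $u^{1/q}\in F\xi'$ for every $\xi'=\wp'\circ\lambda\in S(F|K\,;\,\wp)$ with nontrivial $\lambda\in S(F|K)$.
\end{theorem}

The idea of the example is taken from Kuhlmann \cite{K1}. There an additive polynomial of the same shape is used to produce a henselian defectless field, with value group a $\Z$-group, that is not existentially closed in an immediate extension.

\begin{remark}
By \cite[Corollary~6]{K2}, the places of maximal rank with residue field $K\wp$ are dense among all places in $S(F|K\,;\,\wp)$ with residue field $K\wp$, provided that $K\wp$ is perfect. It is left open there whether perfectness is needed. Theorem~\ref{counter} shows that it is.

We do not settle the corresponding question for \emph{trivial} $\wp$, that is, whether $F\xi=K$ always allows $K_1=K$ in part 1) of Proposition~\ref{additions}. A positive answer would imply hypothesis (R4) of \cite{ADF}, a consequence of local uniformization; see \cite{KK2} for recent work on it.
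\end{remark}

\subsection{Applications to spaces of places and holomorphy rings}
\mbox{ }\sn
A basic open set of the \textbf{patch topology} on $S(F|K\,;\,\wp)$ is given by finitely many conditions of the forms $a\in\cO_\xi$ and $a\in\cM_\xi$. Thus assertions (a)--(d) of Theorem~\ref{main} yield:

\begin{corollary}
Let $\Gamma$ be a nontrivial ordered abelian group. If $\Gamma$ satisfies (\ref{group}), then the places $\wp'\circ\lambda$ with $\lambda\in S(F|K)$, $F\lambda|K$ finite and $v_\lambda F=\Gamma$ are dense in $S(F|K\,;\,\wp)$ for the patch topology. Otherwise there are no such places.

If $K$ is countable and $\Gamma$ has rational rank $<s$, then those with $F\lambda=K\ac$ and $v_\lambda F=\Gamma$ are dense as well.
\end{corollary}

Now let $K$ be real closed with natural $\R$-place $\xi_K$, and let $F$ be formally real. The \textbf{real holomorphy ring} $H(F)$ is the intersection of the valuation rings of all $\R$-places of $F$. It is shown in \cite{BKK} that the places $\xi_K\circ\lambda$ with $F\lambda=K$ suffice. In fact, a single value group suffices.

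\begin{corollary}
For every $\Gamma$ satisfying (\ref{group}),
\[
H(F)\>=\>\bigcap\,\{\cO_{\xi_K\circ\lambda}\mid \lambda\in S(F|K),\ F\lambda=K,\ v_\lambda F=\Gamma\}\>.
\]
\end{corollary}

Indeed, each $\xi_K\circ\lambda$ is an $\R$-place. If $f\notin H(F)$, then $\xi(1/f)=0$ for some $\R$-place $\xi$. This place extends $\xi_K$, and $\cO_\xi$ is convex for some ordering of $F$. Part 3) of Proposition~\ref{additions} with $a_1=1/f$ provides $\lambda$ with $f\notin\cO_{\xi_K\circ\lambda}$.

\section{Proof of Theorem~\ref{local}}

We construct the valuation ring as a union of regular local rings, using monomial transformations in the manner of Zariski \cite{Z}. We need the following form of Perron's lemma; see \cite[Lemma~4.2]{KK1}.

\begin{lemma}\label{perron}
Given finitely many positive elements of a finitely generated ordered abelian group, there is a $\Z$-basis of positive elements with respect to which they all have nonnegative coordinates.
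\end{lemma}

Below, a \emph{monomial} has nonnegative exponents.

\begin{lemma}\label{transform}
Let $R$ be a regular local ring of $F|K$ with regular parameters $u_1,\ldots,u_n$ and residue field $\kappa$. Let $w_1,\ldots,w_n$ be a basis of the free abelian subgroup of $F^\times$ generated by the $u_i$.
\sn
1) \ If each $u_i$ is a monomial in $w_1,\ldots,w_n$, then $R$ is dominated by a regular local ring of $F|K$ with regular parameters $w_1,\ldots,w_n$ and residue field $\kappa$.
\sn
2) \ Set $z=w_n$, and assume that each $u_i$ is an integer power of $z$ times a nonconstant monomial in $w_1,\ldots,w_{n-1}$. Let $\theta\neq0$ lie in an extension of $\kappa$. Then $R$ is dominated by a regular local ring $R'$ of $F|K$ with residue field $\kappa(\theta)$, in which $z$ has residue $\theta$ and $w_1,\ldots,w_{n-1}$ are part of a regular system of parameters. Its dimension is $n$ if $\theta$ is algebraic over $\kappa$, and $n-1$ otherwise.
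\end{lemma}
\begin{proof}
By \cite[Theorem~23.1]{Ma}, $R$ is flat over the polynomial ring $K[u]=K[u_1,\ldots,u_n]$. In case 1) set $l=n$ and $D=K[w_1,\ldots,w_n]$. In case 2) set $l=n-1$ and $D=K[w_1,\ldots,w_{n-1},z^{\pm1}]$. Then $R\otimes_{K[u]}D$ is flat over $D$, so $u_1\cdots u_n$ is not a zero divisor in it. Inverting this element gives $R[1/u_1\cdots u_n]$. Hence the tensor product is the subring $R[D]$ of $F$.

By flatness, $w_1,\ldots,w_l$ is a regular sequence in $R[D]$. All $u_i$ lie in the ideal $(w_1,\ldots,w_l)$ of $D$. So the quotient of $R[D]$ by this sequence is $\kappa$ in case 1), and the Laurent polynomial ring $\kappa[z^{\pm1}]$ in case 2). Localize $R[D]$ at the kernel of the map to $\kappa$, respectively of the map to $\kappa(\theta)$ that sends $z$ to $\theta$. Modulo the regular sequence $w_1,\ldots,w_l$, the localization is a discrete valuation ring in case 2) with $\theta$ algebraic, and a field otherwise. All assertions follow.
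\end{proof}

Fix a nontrivial ordered abelian group $\Gamma$ of rational rank $r$ and a field $L$. A \textbf{frame} $(R,x,\gamma)$ consists of a regular local ring $R$ of $F|K$ with an embedding of its residue field in $L$, a part $x_1,\ldots,x_r$ of a regular system of parameters of $R$, and rationally independent positive elements $\gamma_1,\ldots,\gamma_r\in\Gamma$. We set $\Delta=\bigoplus_i\Z\gamma_i$ and
\[
x^\alpha\>:=\>x_1^{e_1}\cdots x_r^{e_r}\qquad\mbox{for }\ \alpha=e_1\gamma_1+\cdots+e_r\gamma_r\in\Delta\>.
\]
A frame $(R',x',\gamma')$ \textbf{refines} $(R,x,\gamma)$ if $R'$ dominates $R$ compatibly with the embeddings in $L$, if $\Delta\subseteq\Delta'$, and if $x^\alpha/x'^{\,\alpha}$ is a unit of $R'$ for all $\alpha\in\Delta$. This relation is transitive.

\begin{lemma}\label{refine}
Let $(R,x,\gamma)$ be a frame and $n=\dim R$. Each of the following can be achieved by a refinement $(R',x',\gamma')$ with $\dim R'=n$:
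\sn
1) \ $x^\alpha$ lies in the maximal ideal $\fm'$ of $R'$, for finitely many given positive $\alpha\in\Delta$;
\sn
2) \ for a given finite-dimensional $K$-subspace $V\subseteq R$, each nonzero $f\in V$ is a unit of $R'$ times some $x^\alpha$;
\sn
3) \ if $r<n$: a given $\theta\in L$, algebraic over the residue field of $R$, lies in the residue field of $R'$;
\sn
4) \ if $r<n$: a given $\beta\in\Gamma$ lies in $\Delta'$.
\end{lemma}
\begin{proof}
Complete $x$ to a regular system of parameters by $y_1,\ldots,y_{n-r}$.
\sn
1): \ Apply Lemma~\ref{perron} in $\Delta$ to the $\gamma_i$ and the given elements $\alpha$, to obtain a basis $\gamma'$. Set $x'_i=x^{\gamma'_i}$ and use part 1) of Lemma~\ref{transform} with $w=(x',y)$.

\sn
2): \ We begin with an observation. Write the completion of $R$ as a power series ring in $x,y$ over some coefficient field, which need not contain $K$. Fix a multiplicative total order on the monomials in which $1$ is least. This is a well-ordering, so every $f\neq 0$ has an \emph{initial monomial}, the least one occurring in its expansion. Initial monomials are multiplicative, and that of a unit is $1$. As $K^\times$ consists of units, elements with distinct initial monomials are $K$-linearly independent. Thus only finitely many initial monomials occur on $V$.

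We first change the $y_j$ so that $V\cap(y_1,\ldots,y_{n-r})=0$. If $r<n$, choose a lexicographic order in which $y_1$ exceeds all powers of $x_1$. Take $N\geq1$ such that $x_1^N$ divides no initial monomial occurring on $V$. The initial monomial of $y_1-x_1^N$ is $x_1^N$, so $V\cap(y_1-x_1^N)=0$. Replace $y_1$ by $y_1-x_1^N$. Now $V$ embeds in the regular local ring $R/(y_1)$, where we repeat the argument with $y_2$, and so on.

So $V$ embeds in $\bar R=R/(y_1,\ldots,y_{n-r})$, which has regular parameters $x$. Order the monomials $x^\alpha$ according to $\alpha\in\Gamma$. Let $\Sigma$ be the finite set of all $\alpha$ such that $x^\alpha$ is the initial monomial of the image in $\bar R$ of a nonzero element of $V$. For $\alpha\in\Sigma$, let $I_\alpha$ be the ideal of $R$ generated by the $y_j$ and by the monomials $x^\beta$ with $\beta>\alpha$. Finitely many of these monomials suffice.

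Suppose that the image of $f\in V$ has initial monomial $x^\alpha$. Then $f\notin I_\alpha$, and $f\in x^\alpha R+I_\alpha$ by faithful flatness of the completion. The product of $x^\alpha$ with the maximal ideal of $R$ lies in $I_\alpha$. Therefore,
\[
f\>=\>cx^\alpha+g\qquad\mbox{with }\ c\in R^\times,\ g\in I_\alpha\>.
\]
Set $\sigma=\sum_{\alpha\in\Sigma}\alpha$, and use part 1) of Lemma~\ref{transform} to pass to the parameters $x_i$ and $y_j/x^\sigma$. Then apply part 1) of the present lemma to the finitely many differences $\beta-\alpha$ coming from the generators of the ideals $I_\alpha$. In the resulting frame, $I_\alpha\subseteq x^\alpha\fm'$ for all $\alpha\in\Sigma$. Hence $f/x^\alpha$ is a unit.

\sn
3): \ We may assume that $\theta\neq0$. Use part 2) of Lemma~\ref{transform} with the basis $x,y_2,\ldots,y_{n-r},z$, where $z=y_1/x_1$.

\sn
4): \ We may assume that $\beta>0$. The group $\Delta'=\Delta+\Z\beta$ is free of rank $r$. Let $G$ be the multiplicative group generated by $x_1,\ldots,x_r,y_1$. Map it onto $\Delta'$ by $x_i\mapsto\gamma_i$, $y_1\mapsto\beta$. The kernel is infinite cyclic, say generated by $z$. Apply Lemma~\ref{perron} in $\Delta'$ to $\gamma_1,\ldots,\gamma_r,\beta$, and lift the resulting basis $\gamma'$ to $x'_1,\ldots,x'_r\in G$. Then $x',z$ is a basis of $G$, and each of $x_1,\ldots,x_r,y_1$ is a power of $z$ times a nonconstant monomial in $x'$. Use part 2) of Lemma~\ref{transform} with the basis $x',y_2,\ldots,y_{n-r},z$ and $\theta=1$. For $\alpha\in\Delta$, the quotient $x^\alpha/x'^{\,\alpha}$ is a power of the unit $z$.
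\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Assume first that $\lambda$ exists. It is nontrivial since $n\geq1$. We have $n=s-\trdeg\kappa|K$. So Abhyankar's inequality gives $r+d\leq n$, and in the case of equality $\Gamma$ and $L|K$ are finitely generated. For a rational function field over $K$, the residue field of a place trivial on $K$ is countably generated over $K$ \cite[Theorem~1.7]{K3}. This passes to the finite extension $F$. Finally, let $r=1$ and $d=n-1\geq1$. Then $\lambda$ is a prime divisor dominating a regular local ring of dimension $\geq2$. By \cite[Proposition~3]{Ab}, its residue field is a nontrivial purely transcendental extension of a finitely generated extension of $\kappa$. Thus $(\Gamma,L)$ is $n$-admissible.

\smallskip
For the converse, note that in dimension $\geq 2$ we can adjoin any element to the residue field, by part 2) of Lemma~\ref{transform} with $z=u_2/u_1$. This lowers the dimension by one if the element is transcendental, and preserves it otherwise.

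In case (A3) with $n=1$, the ring $R$ itself is the required valuation ring. If $n\geq2$, adjoin generators of $L_0|\kappa$ to reach dimension $2$, and then adjoin $T$. The result is a discrete valuation ring with residue field $L$.

In case (A2), adjoin generators of $L|\kappa$. We reach a ring of dimension $r$ with residue field $L$, and we make it into a frame with $\Delta=\Gamma$. In case (A1), adjoin a transcendence basis of $L|\kappa$. We reach a ring of dimension $n-d>r$ over whose residue field $L$ is algebraic and countably generated, and we make it into a frame in any way.

In both cases, choose a finitely generated $K$-algebra $A\subseteq R$ with quotient field $F$. It is a countable union of finite-dimensional subspaces, and $\Gamma$ is countable. By Lemma~\ref{refine}, of which only parts 1) and 2) are needed in case (A2), there is a sequence of successive refinements $(R_j,x_{(j)},\gamma_{(j)})$ with these properties:
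\begin{itemize}
\item the union of the residue fields is $L$, and the union of the groups $\Delta_j$ is $\Gamma$;
\item for each positive $\alpha\in\Gamma$, the element $x_{(j)}^\alpha$ lies in the maximal ideal of $R_j$ for large $j$;
\item each nonzero $f\in A$ is a unit of $R_j$ times some $x_{(j)}^\alpha$ for large $j$.
\end{itemize}
The union $\cO$ of the $R_j$ is a local ring that dominates $R$ and has residue field $L$. Sending $\alpha$ to the class of $x_{(j)}^\alpha$ for large $j$ defines a homomorphism $\Gamma\to F^\times/\cO^\times$. It is surjective by the third property. By the second, it sends positive elements to classes of elements of the maximal ideal; in particular, it is injective. Hence $\cO$ is a valuation ring of $F$ with value group $\Gamma$.

\smallskip
If $n\geq2$, then for any $N\geq1$ we may begin by applying part 2) of Lemma~\ref{transform} with $z=u_2/u_1^N$ and $\theta=1$. This changes neither $n$ nor $\kappa$, and it forces $v_\lambda u_2=Nv_\lambda u_1$. Different $N$ give nonequivalent places.
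\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{degree} and of Proposition~\ref{additions}}

The following way of composing regular local rings is familiar from the reduction of local uniformization to rank one; cf.\ \cite{NS}.

\begin{lemma}\label{glue}
Let $R$ be a regular local ring of $F|K$ with residue field $E$, and $\bar S$ a regular local ring of $E|K$. Take $b_1,\ldots,b_m\in R$ with residues in $\bar S$. Then there is a regular local ring $S\subseteq R$ of $F|K$ which contains the $b_i$ and whose image in $E$ is $\bar S$.
\end{lemma}
\begin{proof}
Let $\fm$ be the maximal ideal of $R$, and $R_1$ the preimage of $\bar S$ in $R$. As $E$ is the quotient field of $\bar S$, every element of $R$ has the form $c/c'$ with $c\in R_1$ and $c'\in R_1\setminus\fm$. So there is a finitely generated $K$-algebra $A\subseteq R_1$ containing the $b_i$ such that, with $\fp=A\cap\fm$, we have $R=A_\fp$ and $\bar S$ is a localization of $A/\fp$.

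Choose regular parameters $y_1,\ldots,y_n\in\fp$ of $R$, and $h\in A\setminus\fp$ with $h\fp\subseteq\sum_jAy_j$. Let $A'=A[y_1/h,\ldots,y_n/h]$, and let $J$ be its ideal generated by the $y_j/h$. Then $\fp\subseteq J\subseteq\fm$ and $A'=A+J$. It follows that $J=A'\cap\fm$, $A'/J=A/\fp$ and $A'_J=R$. In particular, $J$ has height $n$.

Let $S$ be the localization of $A'$ at the preimage of the maximal ideal of $\bar S$. Then $S/JS=\bar S$, and $\dim S\geq n+\dim\bar S$. The maximal ideal of $S$ is generated by $n+\dim\bar S$ elements, so $S$ is regular.
\end{proof}

The next proposition replaces the model theoretic step in \cite{BKK}. Its proof refines the usual construction of quasi-sections (cf.\ \cite[\S14.5]{EGA}) by using linear equations.

\begin{proposition}\label{center}
Take $\xi\in S(F|K\,;\,\wp)$ and nonzero $a_1,\ldots,a_m\in\cO_\xi$ that generate $F$ over $K$. There are a regular local ring $R$ of $F|K$ of dimension $s$ containing the $a_i$, with residue map $\varphi:R\to K_1$, and an extension $\wp_1$ of $\wp$ to $K_1$, such that:
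\sn
(i) \ $\varphi(a_i)\in\cO_{\wp_1}$ for all $i$, and $\wp_1(\varphi(a_i))=\xi(a_i)$ whenever $\xi(a_i)\in K\wp$;
\sn
(ii) \ outside the exceptional case, $\varphi(a_i)\neq0$ for all $i$;
\sn
(iii) \ if $K\wp$ is infinite, then $[K_1:K]\leq[F:K(\ell_1,\ldots,\ell_s)]$ for some transcendence basis $\ell_1,\ldots,\ell_s\in K+\sum_iKa_i$;
\sn
(iv) \ if $\wp$ is nontrivial and $F|K$ is separable, then $K_1|K$ is separable.
\end{proposition}
\begin{proof}
Set $A=K[a_1,\ldots,a_m]$ and $I=\{i\mid\xi(a_i)\in K\wp\}$. For $i\in I$ choose $c_i\in\cO_\wp$ with $\wp(c_i)=\xi(a_i)$.

Suppose that $\ell=(\ell_1,\ldots,\ell_s)$ is a transcendence basis contained in $A$. The regular locus of $A$ is open and nonempty, and every nonzero element of $A$ divides a nonzero element of $K[\ell]$. So there is a nonzero $h\in K[\ell]$ such that
\begin{equation}\label{h}
\begin{array}{l}
A[1/h]\mbox{ is regular, contains all $a_i^{-1}$, and}\\
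\mbox{is free of rank $[F:K(\ell)]$ over }K[\ell,1/h]\>.
\end{array}
\end{equation}
If $F|K(\ell)$ is separable, we choose $h$ so that $A[1/h]$ is also \'etale over $K[\ell,1/h]$.

\mn
{\bf Part I: $\wp$ is nontrivial.} Write $\cO=\cO_\wp$, $\cM=\cM_\wp$, $k=K\wp$, and set
\[
B\>=\>\cO[a_1,\ldots,a_m]\>,\qquad \bar B\>=\>B/\cM B\>.
\]
Any $s+1$ elements of $B$ satisfy a polynomial relation over $\cO$ in which some coefficient is $1$. Hence the finitely generated $k$-algebra $\bar B$ has dimension at most $s$. Let $Z\subseteq\Spec\bar B$ be the zero set of the $a_i-c_i$, $i\in I$. It is nonempty, as it contains the center of $\xi$.

We claim that there are $\bar\ell_1,\ldots,\bar\ell_s\in\bar B$ and a closed point $P\in Z$ which is an isolated point of their common zero set. Moreover, if $k$ is infinite, the $\bar\ell_j$ can be taken in $k+\sum_ik\bar a_i$. If $k$ is finite, take any closed point $P\in Z$ and a system of parameters at $P$, filled up with zeros if necessary.

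Let $k$ be infinite and $e=\dim Z$. By Noether normalization, there are $e$ linear forms in the $\bar a_i$ defining a map $\Spec\bar B\to\A^e_k$ whose restriction to $Z$ is finite and surjective. Over a dense open subset of $\A^e_k$, the fibers of this map have dimension at most $s-e$. Let $Y$ be such a fiber over a $k$-rational point. It is defined by $e$ equations $\bar\ell_1,\ldots,\bar\ell_e$ of the required form. The set $Y\cap Z$ is finite and nonempty; pick $P$ in it. In the local ring of $Y$ at $P$, the elements $\bar a_i-\bar c_i$, $i\in I$, generate an ideal whose radical is the maximal ideal. A vector space over $k$ is not a finite union of proper subspaces. So we can choose successively $s-e$ linear combinations of these elements that cut the dimension down to zero. This proves the claim.

Lift the $\bar\ell_j$ to $\ell_j\in B$. If $k$ is infinite, do so by lifting their coefficients in any way. To obtain (iv), and only for this purpose, we modify the lifts when $F|K$ is separable. In this case $\Omega_{F|K}$ has dimension $s$ and is spanned by the $da_i$. Thus $\bigwedge_j(d\ell_j+\sum_i\varepsilon_{ji}\,da_i)$ is a nonzero polynomial in the $\varepsilon_{ji}$. Since $\cM$ is infinite, it does not vanish for suitable $\varepsilon_{ji}\in\cM$. After replacing $\ell_j$ by $\ell_j+\sum_i\varepsilon_{ji}a_i$, the extension $F|K(\ell)$ is separable.

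Regard $P$ as a prime ideal of $B$, and set $C=\cO[\ell]$. By the claim, $C\to B$ is quasi-finite at $P$. Let $B'$ be the integral closure of $C$ in $B$. By Zariski's Main Theorem \cite[Tag~00Q9]{St}, which needs no noetherian hypothesis, there is $g\in B'\setminus P$ with $B'_g=B_g$. So $F|K(\ell)$ is algebraic, and $\ell$ is a transcendence basis. Consequently, $C$ is a polynomial ring over $\cO$, and hence integrally closed.

Take $h$ as in (\ref{h}) and $b\in\cM^s$ with $h(b)\neq0$. The prime ideal $(\ell_1-b_1,\ldots,\ell_s-b_s)$ of $C$ is contained in $P\cap C$. By going down for $C\subseteq B'$, and since $B'_g=B_g$, there is a prime ideal $Q\subseteq P$ of $B$ lying over it. Set $R=B_Q$. As $Q\cap\cO=0$ and $h(b)\neq0$, the ring $R$ is a localization of $A[1/h]$. So it is regular, and (ii) holds. Its residue field $K_1$ is a quotient of the $K$-algebra
\[
A[1/h]/(\ell_1-b_1,\ldots,\ell_s-b_s)\>,
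\]
which has dimension $[F:K(\ell)]$ and is \'etale in the separable case. This gives $\dim R=s$, (iii) and (iv).

Choose a valuation ring of $K_1$ dominating $(B/Q)_{P/Q}$. It dominates $\cO$, so it belongs to an extension $\wp_1$ of $\wp$. Since $a_i\in B$ for all $i$ and $a_i-c_i\in P$ for $i\in I$, we obtain (i).

\mn
{\bf Part II: $\wp$ is trivial, and $a_i=c_i$ for all $i\in I$.} This includes the case where $\xi$ is trivial. Choose a transcendence basis $\ell$ among the $a_i$, and $h$ as in (\ref{h}). Let $R$ be the localization of $A[1/h]$ at a maximal ideal. If $K$ is infinite, choose this ideal above a point $b\in K^s$ with $h(b)\neq0$. With any extension $\wp_1$ of $\wp$, all assertions hold.

\mn
{\bf Part III: $\wp$ is trivial, and $x:=a_i-c_i\neq0$ for some $i\in I$.} We are in the exceptional case, so only (i) and (iii) are at issue. As $\xi(x)=0$, the element $x$ is transcendental over $K$. The restriction of $\xi$ to $K(x)$ has valuation ring $K[x]_{(x)}$ and residue field $K\wp$.

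If $s>1$, apply Part I to $F|K(x)$, lifting coefficients to $K$ and omitting the modification made for (iv). We obtain a regular local ring $R'$ of $F|K$ whose residue field $E$ is finite over $K(x)$, and a place $\wp_E$ of $E$ satisfying (i). If $K$ is infinite, then $[E:K(x)]\leq[F:K(x,\ell_2,\ldots,\ell_s)]$ with $\ell_j\in K+\sum_iKa_i$. If $s=1$, set $R'=E=F$ and $\wp_E=\xi$.

The discrete valuation ring $\bar S=\cO_{\wp_E}$ is a local ring of $E|K$. Its residue field $K_1$ satisfies $[K_1:K]\leq[E:K(x)]$, and $\wp_E$ induces a trivial place $\wp_1$ on $K_1$. Lemma~\ref{glue}, applied to $R'$, $\bar S$ and the $a_i$, yields the required ring $R$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{degree}]
Replace each $a_i\notin\cO_\xi$ by its inverse, and enlarge the list by nonzero elements of $\cO_\xi$ until it generates $F$. In the setting of Theorem~\ref{degree}, nothing is changed. Take $R$, $\varphi$ and $(K_1,\wp_1)$ from Proposition~\ref{center}. By Theorem~\ref{local}, $\varphi$ extends to a place $\lambda\in S(F|K)$ satisfying (a) and (b), and to infinitely many nonequivalent ones if $s\geq2$. Since $\lambda(a_i)=\varphi(a_i)$, assertions (c), (d) and (e) follow from (i), and (f) follows from (ii).

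If (f) is wanted in the exceptional case, apply the same argument with $\xi$ replaced by a trivial extension of $\wp$ to $F$. Then (c) holds because $\cO_{\wp_1}=K_1$.

In view of (iii) and (iv), it remains to show that $N:=[F:K(\ell)]\leq\delta$ for $\ell$ as in (iii). Let $A_j$ be the space of polynomials of degree $\leq j$ in the $a_i$. By the definition of the degree, $\dim_KA_j=\delta j^s/s!+O(j^{s-1})$. Some $A_c$ contains a basis of $F|K(\ell)$. Multiplying this basis by the monomials of degree $\leq j$ in $\ell$ shows that $\dim_KA_{j+c}\geq N\binom{j+s}{s}$ for all $j$. Hence $N\leq\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{additions}]
We apply Proposition~1.2, Proposition~1.3 and Theorem~1.4 of \cite{BKK}, respectively, with the lexicographically ordered group $\Z^s$. They provide a place $\lambda_0\in S(F|K)$ of rank $s$, with $K_1:=F\lambda_0$ finite over $K$, and an extension $\wp_1$ of $\wp$ to $K_1$, which have the properties stated in 1), 2) or 3). Moreover, $\lambda_0$ and $\wp_1\circ\lambda_0$ satisfy (c), (d), (e), and also (f) outside the exceptional case. (If $\wp$ is trivial and $s=1$ in part 1), take $\lambda_0$ equivalent to $\xi$.) These assertions involve only $(K_1,\wp_1)$ and the values $\lambda_0(a_i)$. So it suffices to find $\lambda$ satisfying (a) and (b) with $\lambda(a_i)=\lambda_0(a_i)$ for all $i$. For this we may assume, after inverting, that all $a_i$ lie in $\cO_{\lambda_0}$.

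By Abhyankar's inequality, $\lambda_0$ is a composition of $s$ prime divisors. The valuation ring of a prime divisor is a regular local ring of its function field \cite[Chapter~VI, \S14]{ZS}. By induction on $s$, Lemma~\ref{glue} gives a regular local ring $S\subseteq\cO_{\lambda_0}$ of $F|K$ which contains the $a_i$ and satisfies $\lambda_0(S)=K_1$. It has dimension $s$ and residue map $\lambda_0|_S$. Now apply Theorem~\ref{local} to $S$.
\end{proof}

\section{Sharpness, and proof of Theorem~\ref{counter}}

\begin{example}\label{sharp}
Let $K=k(t)$ with the $t$-adic place $\wp$, and $\delta\geq1$. In $F=K(x_1,\ldots,x_s)$ consider the elements $x_1,\ldots,x_s,x_1^\delta/t$. They define a hypersurface of degree $\delta$. Take a place of $F|K$ with residue field $K(t^{1/\delta})$ that sends $x_1$ to $t^{1/\delta}$ and the other $x_j$ to $0$. Let $\xi$ be its composition with the extension of $\wp$. Then $\xi(x_1^\delta/t)=1$. By (c) and (e), we have $\lambda(x_1)\in K_1$ and $\delta\, v_{\wp_1}\lambda(x_1)=v_{\wp_1}t$. Hence $[K_1:K]\geq\delta$.
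\end{example}

\begin{example}\label{finite}
Let $K=\F_q(t)$ with the $t$-adic place $\wp$. Let $F=K(x,y)$ be the function field of the smooth plane curve
\[
x^qy-xy^q\>=\>y\prod_{c\in\F_q}(x-cy)\>=\>t
\]
of degree $\delta=q+1$. As $(t,x,y)$ is a maximal ideal of $\cO_\wp[x,y]$, there is $\xi\in S(F|K\,;\,\wp)$ with $\xi(x)=\xi(y)=0$. Suppose that (d) holds for $x,y$ with $[K_1:K]\leq q+1$. The images in $K_1$ of the $q+1$ linear factors have positive values whose sum is the value of $t$. So the ramification index is $q+1$, all these values are equal, and $K_1\wp_1=\F_q$. But then $\lambda(x)/\lambda(y)$ has a residue $c\in\F_q$, and $\lambda(x-cy)$ has larger value than $\lambda(y)$, a contradiction.
\end{example}

\begin{proof}[Proof of Theorem~\ref{counter}]
{\bf Part I: The base field.} Give $K_0=k(t^\gamma\mid\gamma\in\Q)$ the $t$-adic valuation $v$, with $vt=1$. Let $K$ be a maximal immediate algebraic extension of $K_0$, with place $\wp$. An algebraic extension does not increase the degree of imperfection, so $[K:K^p]\leq[K_0:K_0^p]=p$. Since $u\notin k^p$, the finite purely inseparable extensions of $K$ are the fields $K(u^{1/p^j})$. They are defectless, as their residue degree is $p^j$. By \cite[Theorem~1.2]{K4}, a valued field of positive characteristic is henselian and defectless if it has no proper immediate separable algebraic extension and all of its finite purely inseparable extensions are defectless. This applies to $K$. We extend $v$ to $K\ac$ in the unique way.

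\mn
{\bf Part II: A sequence without algebraic limit.} Set $\tau_i=t^{-1/q^i}$ for $i\geq0$. For a sequence $d=(d_i)_{i\geq1}$ in $\F_p$ set $y_n=\sum_{i=1}^nd_i\tau_i$. Call an element $y$ of a valued extension of $K$ a \emph{limit for $d$} if
\[
v(y-y_n)\>\geq\>-1/q^{n+1}\qquad\mbox{for all }n\>.
\]
If two sequences first differ at the index $n$, then the difference of their $n$-th sums has value $-1/q^n$. So an element is a limit for at most one sequence. The algebraic closure $E$ of $\F_p(t)$ in $K\ac$ is countable. We can therefore fix a sequence $d$ that has no limit in $E$.

If $y$ is a limit and $b$ is not, then $v(y_n-b)<v(y-y_n)$ for all large $n$, and hence
\begin{equation}\label{lead}
v\left(\frac{y-b}{y_n-b}-1\right)\>>\>0\qquad\mbox{for all large }n\>.
\end{equation}
Polynomials over $E$ split into linear factors. So for every limit $y$, the extension $E(y)|E$ is transcendental and immediate.

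We deduce that there is no limit in $K\ac$. Such a limit $y$ would be algebraic over $E(z_1,\ldots,z_l)$ for some $z_j\in k$ that are algebraically independent over $\F_p$. The residue field of $E(y)$ is $\F_p\ac$, over which the residues of the $z_j$ are algebraically independent. So the $z_j$ are algebraically independent over $E(y)$. Then $E(y,z_1,\ldots,z_l)|E$ has transcendence degree $l+1$, a contradiction.

\mn
{\bf Part III: The curve.} Set $\Phi(X,Y)=X^q+uY^q-X$, and
\[
c_i\>=\>\sum_{j\geq0}d_{i+1+j}\,u^{q^j}\in k\>,\qquad x_n\>=\>\sum_{i=1}^nc_i\tau_i\>.
\]
Since $c_i^q+ud_i^q=c_{i-1}$ and $\tau_i^q=\tau_{i-1}$, we have
\begin{equation}\label{tele}
\Phi(x_n,y_n)\>=\>c_0\tau_0-c_n\tau_n\>.
\end{equation}
Let $M$ be a maximal immediate extension of $K$. It is spherically complete, so there are $x,y\in M$ such that $v(x-x_n)$ and $v(y-y_n)$ are $\geq-1/q^{n+1}$ for all $n$. By (\ref{tele}) and the additivity of $\Phi$, the value of $\Phi(x,y)-c_0\tau_0$ is $\geq-1/q^n$ for all $n$. Hence it is $\geq0$. Let $c\in k$ be the residue of this element, and set $a=c_0\tau_0+c\in K$. By Hensel's Lemma, we can add an element of positive value to $x$ so that $\Phi(x,y)=a$.

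Over $K\ac$, the substitution $Z=X+u^{1/q}Y$ turns the equation $\Phi(X,Y)=a$ into $X=Z^q-a$. So it defines a smooth, geometrically integral curve. By Part II, $y$ is transcendental over $K$. Thus $F=K(x,y)\subseteq M$ is the function field of this curve, and 1) holds.

\mn
{\bf Part IV: The other places.} Take $\xi'\in S(F|K\,;\,\wp)$ with valuation $v'$. Suppose first that $y$ is not a limit with respect to $v'$. Choose $n$ with $\beta:=v'(y-y_n)<-1/q^{n+1}$, and set $X=x-x_n$, $Y=y-y_n$. By (\ref{tele}),
\[
X^q+uY^q-X\>=\>c+c_n\tau_n\>,
\]
and the right hand side has value $\geq-1/q^n>q\beta$. So $v'(X^q-X)=q\beta<0$, whence $v'X=\beta$. Dividing by $Y^q$ and applying $\xi'$, we obtain $\xi'(-X/Y)^q=u$. Thus $u^{1/q}\in F\xi'$.

Now suppose that $y$ is a limit with respect to $v'$. Extend the restriction of $v'$ to $K(y)$ to a valuation of $K\ac(y)$. As no $b\in K\ac$ is a limit, (\ref{lead}) gives $v'(y-b)=v(y_n-b)\in\Q$ for large $n$. So $v'$ is uniquely determined on $K(y)$ and has rank one. Since $[F:K(y)]=q$, there are at most $q$ such valuations on $F$. This proves 2).

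Finally, if $\lambda\in S(F|K)$ is nontrivial, then $\wp'\circ\lambda$ has rank at least two because $\wp$ is nontrivial. So the last assertion follows from 2).
\end{proof}

\end{document}
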